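\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\nxt}{\mathrm{next}}

\title{Suffixient Search without the Text:\\ an I/O-Efficient Self-Index in $O(\chi)$ Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-index replaces a repetitive text, but may incur a cache miss for every pattern character. The Suffixient Array has only $\chi=O(r)$ entries and better locality, but it needs random access to the text, and no fast random access structure of size $O(\chi)$ or $O(r)$ is known.
We show that locality can be had without random access. For every constant $\eps>0$ and block size $B$, a text of length $n$ has a self-index of $O(\chi)$ words \emph{in total} that locates an occurrence of a length-$m$ pattern with $O(m/B+(B+\log n)^\eps)$ I/Os in the worst case. The first term is the cost of reading the pattern. In the word RAM we obtain time $O(m/\log_\sigma n+\log^\eps n)$ on an alphabet of size $\sigma$. Each further occurrence costs $O(\log\log n)$. Patterns that occur are always answered correctly, and the others are rejected with high probability.
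We also obtain I/O-efficient Maximal Exact Matches in $O(\chi)$ words, I/O-efficient counting in $O(r)$ words, and a self-index within an $O(\log\log n)$ factor of the smallest macro scheme whose queries read only $O((m\log n)^\eps)$ words of the index.
\end{abstract}

\noindent\textbf{Keywords:} \textit{Suffixient set, Self-index, I/O model, Synchronizing set, Maximal Exact Match}

\section{Introduction and Overview of the Paper}

An index must at least read the pattern it is asked about. If a cache line or disk block holds $B$ characters, this takes about $m/B$ transfers for a pattern of length $m$. We ask whether an index can run at this speed while taking no more space than the run-length Burrows--Wheeler transform (BWT) of the text.

\paragraph{State of the art}
Let $r$ and $\bar r$ be the numbers of BWT runs of the text and of its reverse. The $r$-index~\cite{GNP} and its refinement by Nishimoto and Tabei~\cite{NT} take $O(r)$ words and do not need the text. They perform one backward search step per character, so they incur $\Omega(m)$ I/Os in the worst case. The version in~\cite{GNP} that handles a word of characters per step multiplies the space by at least the number of characters in a word.

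Cenzato et al.~\cite{SuA} introduced the Suffixient Array to improve locality. It stores $\chi\le2\bar r$ text positions and finds an occurrence with $O((1+m/B)\,d\log\chi)$ I/Os, where $d\le m$ is the number of suffix tree nodes on the path of the pattern. This bound assumes that the text is stored contiguously. The path decompositions of Becker et al.~\cite{STPD} also work on top of a text oracle. Cenzato et al.\ ask whether the text and its queries can be made to fit in $O(\chi)$ words, and whether all occurrences can be located in that space.

Shibata and Bannai~\cite{SB} have since proved that $O(\chi)$ words suffice to \emph{store} the text. Random access in $n^{o(1)}$ time, however, is open even in $O(r)$ words~\cite{DK}. Indexes based on locally consistent grammars~\cite{CEKNP} perform few searches per pattern, but their size bound can exceed $\chi$ by a logarithmic factor. To our knowledge, no self-index of size $O(r)$ was known to guarantee $o(m)$ I/Os.

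\subsection{Contributions}

We remove both the oracle and the factor $d\log\chi$. Let $\eps>0$ be any constant.

\begin{enumerate}
\item In $O(\chi)$ words in total, we locate one occurrence with $O(m/B+(B+\log n)^\eps)$ I/Os (Theorem~\ref{thm:main} and Corollary~\ref{cor:io}). This is optimal for $m\ge B(B+\log n)^\eps$. In the word RAM we get time $O(m/\log_\sigma n+\log^\eps n)$, a bound of the kind known for $O(n\log\sigma)$-bit indexes since~\cite{GV}.
\item In the same space, each further occurrence costs $O(\log\log n)$ (Theorem~\ref{thm:all}). The $\mu$ Maximal Exact Matches (MEMs) of a pattern, of total length $\Lambda$, cost $O(\Lambda/B+\mu(B+\log n)^\eps)$ I/Os (Theorem~\ref{thm:mem}).
\item In $O(\min(r,\bar r))$ words, we count occurrences within the bound of item~1 plus $O(\log^3n)$ (Theorem~\ref{thm:count}).
\item Let $b$ be the size of the smallest macro scheme. It is $O(\chi)$ and at most the LZ77 size. In $O(b\log\log n)$ words, we locate one occurrence with $O(m/B+(m\log n)^\eps)$ I/Os for all $B$ simultaneously (Theorem~\ref{thm:obl}).
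\end{enumerate}

The indexes are Monte Carlo: a pattern that does not occur is accepted with inverse polynomial probability. Unlike the algorithm of~\cite{SuA}, ours is not on-line. We bypass the random access problem and do not solve it.

\paragraph{Rounding a suffixient set}
The search of~\cite{SuA} follows an occurrence of a pattern prefix until it meets a mismatch, and then jumps to a sample. We cut the text at locally consistent \emph{anchors}, about $L$ positions apart, and round every sample to $O(1)$ nearby anchors. One jump then resolves all the branchings between two anchors. As in the offline search of~\cite{SuA}, a jump needs no verification, since it is correct whenever the pattern occurs.

\paragraph{Walking in place of random access}
This search only visits text near stored samples. We therefore need only to walk from a stored position, one anchor at a time, comparing fingerprints. An Euler tour of the copy forest of a macro scheme supports such walks in $O(b)$ words. A constant number of scales $L$ takes care of the two ends of the pattern. The query never parses the pattern: it learns the anchors from the index.

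\paragraph{Related techniques}
Hong et al.~\cite{PFPFM} and Deng et al.~\cite{Deng} speed up FM-indexes in practice by searching phrase by phrase, and our counting structure is a worst-case version of that idea. Our anchors are a variant of the synchronizing sets of Kempa and Kociumaka~\cite{KK}, built from deterministic coin tossing and locally consistent parsing~\cite{CV,MSU,BGP}. Searching on both sides of a sample goes back to~\cite{KU}.

\section{Preliminaries}

The text $T[1,n]$ is over an integer alphabet of size $\sigma\le n$ and ends with a unique symbol \$. Words have $\Theta(\log n)$ bits. The pattern $P[1,m]$, with $m\le n$, is packed into words. An I/O transfers $B$ characters, and at least one word. Space is measured in words, and hidden constants may depend on $\eps$.

A string $\alpha$ is \emph{right-maximal} if $\alpha c$ and $\alpha c'$ occur in $T$ for two characters $c\ne c'$. In particular, the empty string is right-maximal.

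\begin{definition}[\cite{SuA}]
A set $S\subseteq[1,n]$ is \emph{suffixient} if, whenever $\alpha$ is right-maximal and $\alpha c$ occurs in $T$, the string $\alpha c$ is a suffix of $T[1,x]$ for some $x\in S$.
\end{definition}

We fix a suffixient set $S$ of minimum size $\chi$. List the characters $T[j+1]$, for $0\le j<n$, in the co-lexicographic order of the prefixes $T[1,j]$. This list has $\bar r$ runs, and $\chi\le2\bar r$~\cite{SuA}.

A \emph{macro scheme}~\cite{SS} partitions a string into phrases. A phrase $f$ is either one explicit symbol, or a copy of its \emph{source}, the fragment obtained by shifting $f$ by some $\Delta_f$. The pointers $i\mapsto i+\Delta_f$, for $i$ in $f$, must be acyclic. We fix a scheme for $T$ with the minimum number $b$ of phrases.

\begin{lemma}[Shibata and Bannai~\cite{SB}]\label{lem:sb}
Every text satisfies $b=O(\chi)$.
\end{lemma}

We use the following consequence of the Fine--Wilf theorem.
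\begin{quote}
(FW) If two fragments with periods at most $L$ overlap in at least $2L$ positions, they have the same shortest period, and it is a period of their union.
\end{quote}

\paragraph{Fingerprints}
Read a string $X$ as a binary integer. Its \emph{fingerprint}~\cite{KR} is $(|X|,X\bmod p)$, where $p$ is a random prime in $[n^C,2n^C]$. Two different strings of length at most $n$ collide with probability $O(n^{1-C}\log n)$. We choose $p$ conditioned on there being no collision among substrings of $T$. If $P$ occurs in $T$, all comparisons between fragments of $P$ and $T$ are then exact. For any other $P$ chosen independently of $p$, a union bound over $O(n^4)$ pairs shows that they are all exact with probability $1-n^{-c}$, where $c$ grows with $C$. We abbreviate this as \emph{w.h.p.}

Every query begins with a \emph{scan} of $P$. At each word boundary, the scan stores the residues of the prefix read so far and of the corresponding power of two. It takes $O(1+m/\log_\sigma n)$ time and $O(1+m/B)$ I/Os. Afterwards, the fingerprint of any fragment of $P$ is available in $O(1)$ time. So is the answer to whether a fragment has a given period.

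\paragraph{Standard structures}
Each of the following takes $O(N)$ words for $N\le n^{O(1)}$ items.
\begin{itemize}
\item Predecessor search in a universe of size $n^{O(1)}$, in $O(\log\log n)$ time~\cite{Wil}.
\item A z-fast trie~\cite{BBPV,BBV} on substrings of $T$. Given a fragment $Q$ of $P$, it returns in $O(\log m)$ time a member having the longest common prefix with $Q$. If $Q$ is a prefix of some members, it also returns their lexicographic range. It is correct whenever $Q$ occurs in $T$. The mirror statement holds for suffixes.
\item For points on an $N\times N$ grid, finding a point in a rectangle in $O(\log^\eta n)$ time, for any constant $\eta>0$~\cite{CLP}, and summing word-sized weights in a rectangle in $O(\log^3n)$ time~\cite{Cha}.
\end{itemize}

\section{Anchors and Segments}

We need anchors that are sparse in \emph{every} window. In exchange, we allow slightly longer gaps than synchronizing sets do.

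\begin{lemma}\label{lem:anchors}
There is an integer $\lambda=O(\log\log n)$, $\lambda\ge32$, with the following property. For every power of two $L$ with $\lambda L<n$, and $W=16L$, there is a set $A\subseteq[W,n]$ of \emph{anchors}, containing $n$, such that:
\begin{itemize}
\item[(A1)] whether $a\in A$ depends only on the \emph{window} $T[a-W+1,a]$;
\item[(A2)] any $L$ consecutive positions contain $O(1)$ anchors;
\item[(A3)] if $T[i,j]$ has length at least $\lambda L$ and $A\cap[i+W-1,j]=\emptyset$, then $T[i,j]$ has a period at most $L$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{cut} $x$ separates $T[x]$ from $T[x+1]$, and a set of cuts divides $T$ into \emph{pieces}. Start with all cuts and perform rounds $h=1,\dots,\log L$. In round $h$, call a string \emph{short} if its length is at most $2^h$, and proceed in two steps.

First, remove every cut between two equal short pieces. Call the resulting parts \emph{tokens}. Each token is a power of an old piece, its \emph{base}. Adjacent short tokens have different bases.

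Second, consider each maximal sequence of short tokens, which we call a \emph{stretch}. Number the distinct bases in $T$ injectively by integers below $n$, and color each token by its base. Apply the reduction of~\cite{CV} twice. It gives a token the new color $2i+v$, where $i$ is the lowest bit in which its color differs from that of its left neighbor and $v$ is its own bit there. The first token of a stretch uses $i=0$. Neighbors keep different colors, and $\kappa=O(\log\log n)$ colors remain. Keep a cut inside a stretch exactly when the stretch has at least two tokens on each side of it and the token to its right has a smaller color than both its neighbors.

We prove three properties of the pieces after round $h$, by induction.

\emph{(i) Two adjacent pieces have total length above $2^h$.} This is clear if one is a long token. Otherwise they lie in one stretch, and each has at least two tokens, because local minima are not adjacent. Each then contains two adjacent old pieces and has length above $2^{h-1}$.

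\emph{(ii) Every piece has length at most $2\kappa2^h$ or a period at most $2^h$.} A long token is an old piece or a power of a short one. In a piece made of short tokens, the colors from the second token onward have no interior local minimum. They rise and then fall, so the piece has at most $2\kappa$ tokens.

\emph{(iii) Whether $x$ is a cut depends only on the $8(2^h-1)$ characters on each side of it}, provided $8\cdot2^h\le x\le n-8\cdot2^h$. The first step inspects characters and old cuts within distance $2^h$. The second inspects at most three short tokens to the left and two to the right. Thus round $h$ adds at most $4\cdot2^h$ to the radius.

Call a fragment of length $W-1$ \emph{periodic} if it has a period at most $L$. Let $A$ consist of
\begin{itemize}
\item the positions $x+8L$, for the final cuts $x\in[8L,n-8L]$;
\item the positions $a\in[W,n]$ such that exactly one of $T[a-W+1,a-1]$ and $T[a-W+2,a]$ is periodic;
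\item the position $n$.
\end{itemize}
Property (A1) follows from (iii) and the uniqueness of \$. By (FW), among $L+1$ consecutive fragments of length $W-1$, the periodic ones are consecutive. Together with (i), this gives (A2).

For (A3), let $\lambda=2\kappa+32$. There is no cut in $[i+8L-1,j-8L]$, so more than $(2\kappa+16)L$ characters of $T[i,j]$ lie in one piece. By (ii), some fragment of length $W-1$ inside $T[i,j]$ is periodic. There is no anchor of the second kind, so all of them are. By (FW), $T[i,j]$ has a period at most $L$.
\end{proof}

We use several \emph{levels}, with powers of two $1=L_0<L_1<L_2<\cdots$. A level $t\ge1$ is built only if $\lambda L_t<n$, and it uses Lemma~\ref{lem:anchors} with $L=L_t$. At level $0$ every position is an anchor and $W=1$, so (A1)--(A3) hold trivially. We omit $t$ when the level is clear.

Let $a_1<\dots<a_N=n$ be the anchors and let $a_0=0$. The $i$-th \emph{segment} is $T[a_{i-1}+1,a_i]$. For $i\ge2$, its \emph{label} is the string $T[a_{i-1}-W+1,a_i]$, and its \emph{core} is the label without its first and last characters. The first segment has label $T[1,a_1]$ and core $T[1,a_1-1]$. By (A1), the first label differs from all the others, and the others form a prefix-free set. A core is \emph{long} if its length is at least $\lambda L$. By (A3), a long core has a period at most $L$.

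\begin{lemma}\label{lem:labels}
The sequence of labels of a level, viewed as a string with one symbol per label, has a macro scheme with $O(b)$ phrases. In particular, there are $O(b)$ distinct labels.
\end{lemma}

\begin{proof}
Make explicit the first segment and every segment whose label, at its place in $T$, crosses a phrase boundary. By (A2) there are $O(1)$ of these per boundary. Every other label lies inside a copied phrase $f$. By (A1), shifting by $\Delta_f$ maps its segment to a segment with the same label. The segments treated in this way within $f$ are consecutive, and so are their images, so they form one phrase. The last position of a segment follows its pointer in $T$, so there is no cycle.
\end{proof}

\section{Reading the Text without Random Access}

The next lemma gives any macro scheme an analogue of the LF mapping of a run-length BWT.

\begin{lemma}\label{lem:walk}
Let $U[1,N]$, $N\le n$, have a macro scheme with $s$ phrases. There are one-word \emph{handles} $H(1),\dots,H(N)$ and a structure of $O(s)$ words that, given $H(i)$, returns $U[i]$, $H(i+1)$ and $H(i-1)$ (when defined) in $O(\log\log n)$ time.
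\end{lemma}

\begin{proof}
The pointers form a forest on $[1,N]$ whose roots are the explicit positions. Let $F(i)$ be the list, in phrase order, of the phrases whose sources contain $i$. The children of $i$ are the positions $i-\Delta_f$ for $f\in F(i)$, in this order. As $i$ runs from $1$ to $N$, the list $F(i)$ undergoes at most $2s$ insertions and deletions.

Traverse the trees depth-first, one after another. This orders the $2N$ events $(i,\mathrm{in})$ and $(i,\mathrm{out})$. Write $\nxt(e)$ for the event following $e$, and $e^+$ for $e$ with its position increased by one. Call $e$ \emph{good} if $\nxt(e^+)$ and $\nxt(e)^+$ are defined and equal. We claim that all but $O(s)$ events are good.

The event after $(i,\mathrm{in})$ is $(i-\Delta_f,\mathrm{in})$, where $f$ is first in $F(i)$, or $(i,\mathrm{out})$ if $F(i)$ is empty. So $(i,\mathrm{in})$ is good if $i<N$ and $F(i)=F(i+1)$.

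Now let $i$ and $i+1$ lie in the same copied phrase $f$, which excludes $s$ values of $i$, and let $j=i+\Delta_f$. The event after $(i,\mathrm{out})$ is $(j-\Delta_{f'},\mathrm{in})$, where $f'$ follows $f$ in $F(j)$, or $(j,\mathrm{out})$ if $f$ is last. So $(i,\mathrm{out})$ is good unless the successor of $f$ differs between $F(j)$ and $F(j+1)$. Each insertion or deletion changes the successor of at most one other element, and the pair $(f,j)$ determines $i$. This proves the claim.

Identify events with their ranks in the traversal. The injective map $\Psi(e)=e^+$ satisfies $\Psi(e+1)=\Psi(e)+1$ at every good $e$. Hence $\Psi$ and $\Psi^{-1}$ are translations on each of $O(s)$ intervals. Each tree occupies an interval of ranks and carries a single symbol. Let $H(i)$ be the rank of $(i,\mathrm{in})$. All three queries are now predecessor searches.
\end{proof}

We apply Lemma~\ref{lem:walk} to the label sequence of each level, and call one use of it a \emph{step}. A level-$t$ \emph{cursor} at a position $y$ consists of $y$ and of the handle and starting position of the segment containing $y$. A level-$t$ \emph{bookmark} is a position stored with its cursors for the levels $t-1$, $t$ and $t+1$, where these exist.

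For each distinct label we keep a record of $O(1)$ words. It holds the length, fingerprint and last character of the segment, the fingerprint of the label, and the shortest period of the core if the core is long. It also holds a bookmark at the start of one \emph{representative} occurrence of the label. The level-$0$ structure spells out $T$ from position $1$, so our index replaces the text.

\begin{lemma}\label{lem:test}
Suppose $L_s/L_{s-1}\le\beta$ for $1\le s\le t$, where $\beta\ge1$. A level-$t$ cursor can be moved by $\ell$ positions in $O(1+\ell/L_t)$ steps. Given a level-$t$ cursor at $y$ and a fragment $Q$ of $P$ of length $\ell$, we can test whether $T[y,y+\ell-1]=Q$ with $O(\ell/L_t+2^t\lambda\beta)$ steps and fingerprint comparisons.
\end{lemma}

\begin{proof}
The first claim follows from (A2). For the second, walk over the segments that meet $T[y,y+\ell-1]$ and compare those fully covered by fingerprint. At most two are partly covered, and none if $t=0$. Each of them leaves a fragment $Q'$ of $Q$ to be compared with a known part of a label.

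If the core is not long, take the level-$(t-1)$ cursor from the record, move it by $O(\lambda L_t)$ positions to that part of the representative, and test recursively.

If the core is long, let $q\le L_t$ be its period. If $Q'$ reaches the end of the segment, compare its last character directly and remove it. The rest is to be compared with a part of the core. Check that it has period $q$. Then test its first $\min(q,|Q'|)$ characters recursively, starting at the equivalent position among the first $q$ positions of the representative core.

In both cases the move and the walk at level $t-1$ take $O(\lambda\beta)$ steps. The cost $E_t$ of partly covered segments satisfies $E_0=0$ and $E_t\le2E_{t-1}+O(\lambda\beta)$.
\end{proof}

\section{String Matching with Rounded Suffixient Sets}

Fix a level and suppose that $P$ occurs in $T$. A position $a\in[W,m]$ is an \emph{anchor of $P$} if $P[a-W+1,a]$ is the window of an anchor of $T$. By (A1), in any occurrence of a prefix of $P$, the anchors of $P$ and of $T$ coincide from pattern position $W$ onward.

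\begin{definition}\label{def:round}
The \emph{rounding} of a set $X\subseteq[1,n]$ contains, for each $x\in X$, the last anchor before $x$, all anchors in $[x,x+W-1]$, and the first anchor after $x+W-1$, where these exist.
\end{definition}

Let $R$ be the rounding of $S$. By (A2), $|R|=O(\chi)$. For $a\le z$, we say that a position $y$ \emph{fits} $(a,z)$ if $T[y-a+1,y-a+z]=P[1,z]$.

\begin{lemma}\label{lem:round}
Let $P$ occur in $T$ and let $a$ be an anchor of $P$. Some $y\in R$ fits $(a,z)$ in each of the following cases:
\begin{enumerate}
\item $a$ is the first anchor of $P$, and $z=a$;
\item $a<z\le m$, no anchor of $P$ lies strictly between $a$ and $z$, and some occurrence of $P[1,a]$ is not followed by $P[a+1,z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j<z$ be largest such that $P[1,j]$ is right-maximal. Choose $x\in S$ such that $P[1,j+1]$ is a suffix of $T[1,x]$. No $P[1,j']$ with $j<j'<z$ is right-maximal, so this occurrence extends to an occurrence of $P[1,z]$. Thus $y=x-(j+1)+a$ fits $(a,z)$, and it is an anchor.

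In case~1 we have $y\ge x$. Since $P$ has no earlier anchor, $T$ has none in $[x-j-1+W,\,y-1]$. So either $y\le x+W-1$, or $y$ is the first anchor after $x+W-1$.

In case~2 the mismatch shows that $j\ge a$, so $y<x$. The text positions strictly between $y$ and $x$ correspond to the pattern positions $a+1,\dots,j$, which are not anchors. So $y$ is the last anchor before $x$.
\end{proof}

\subsection{Locating a single pattern occurrence}

Each level bookmarks the positions of $R$ and stores the following three structures. Together with the records and Lemma~\ref{lem:walk}, it takes $O(b+|R|)$ words.

\paragraph{Jumps}
We store z-fast tries for the prefixes $T[1,y]$ and for the suffixes $T[y+1,n]$, $y\in R$, and a grid that joins the two ranks of each $y$. The operation $\jump(a,z)$ finds the ranges of $P[1,a]$ and $P[a+1,z]$ and returns a point of their product. It takes $O(\log m+\log^\eta n)$ time. If some $y\in R$ fits $(a,z)$, both ranges are correct and the result fits $(a,z)$. Otherwise it may fail or return an arbitrary element of $R$.

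\paragraph{Next anchor}
We store a z-fast trie for the labels other than the first. Let $a$ be an anchor of $P$. Then $z$ is the next anchor of $P$ if and only if $P[a-W+1,z]$ is one of these labels. They are prefix-free, so one trie query with $P[a-W+1,m]$ and one fingerprint comparison find $z$, or show that there is none.

\paragraph{Periodic patterns}
Write each long core as $u^\infty[\phi,\phi+\ell-1]$, indexing $u^\infty$ from $0$. Here the \emph{root} $u$ is primitive and is the least of its rotations, $q=|u|\le L$, and $0\le\phi<q$ is the \emph{phase}. The record stores $\phi$ and an identifier of $u$. From its first position of phase $\pi\in[0,q-1]$, this core continues for
\[
\phi+\ell-\pi-q\cdot[\pi<\phi]
\]
characters, where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Among the cores with root $u$, the one that maximizes this value depends only on the rank of $\pi$ among their phases. We store it for each rank, and retrieve it by a predecessor search.

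\paragraph{The algorithm}
The \emph{level of $P$} is the largest level $t\ge1$ with $\lambda L_t<m$, or $0$ if there is none. The procedure $\mathsf{find}(P)$ works at that level, as follows.

\begin{enumerate}
\item If $t=0$, set $a=1$ and go to step~3. Otherwise call $\mathsf{find}(P')$ for $P'=P[1,\lambda L_t]$, whose level is $t-1$. Starting from the bookmark it returns, walk across the occurrence of $P'$ with a level-$t$ cursor. If $P'$ has an anchor, let $a$ be the first one and go to step~3.
\item Otherwise the occurrence of $P'$ lies in a long core. Its record and the offset of the occurrence give the root $u$, the period $q$ and the phase $\pi$ of $P'$. Find by binary search the longest prefix $P[1,e]$ with period $q$. If $e<m$, set $a=e+1$. If $e=m$, take the best core for $(u,\pi)$, and return the first position of phase $\pi$ in its representative, with the bookmark of its record.
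\item Use $\jump(a,a)$ to obtain an occurrence of $P[1,a]$.
\item While $a<m$, do the following. Let $z$ be the next anchor of $P$, or $m$ if there is none. Test whether the current occurrence continues with $P[a+1,z]$. If not, replace it by the one given by $\jump(a,z)$. Set $a=z$.
\item Return the current occurrence, with the bookmark of the last jump.
\end{enumerate}

\begin{lemma}\label{lem:find}
If $P$ occurs in $T$, then $\mathsf{find}(P)$ returns an occurrence of $P$ and a level-$t$ bookmark within distance $O(m)$ of it.
\end{lemma}

\begin{proof}
We use induction on $t$, and first justify step~2. Let $T[i,j]$ have length at least $\lambda L$ and no anchor in $[i+W-1,j]$. The segment containing $j$ ends after $j$, and the preceding anchor, if any, is at most $i+W-2$. So $T[i,j]$ lies in the core of that segment. This core is long and, by (FW), has the same shortest period as $T[i,j]$. This applies in particular to the occurrence of $P'$.

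Since $|P'|\ge W+q$, every window of $P[1,e]$ appears in $P'$, so $P[1,e]$ has no anchor. Suppose $e<m$. If $e+1$ were not an anchor, (A3) and (FW) would give $P[1,e+1]$ the period $q$, a contradiction. So $e+1$ is the first anchor. Suppose instead $e=m$. Then every occurrence of $P$ lies in a long core with root $u$ and starts at phase $\pi$. The best core therefore continues for at least $m$ characters from its first position of that phase, and this position is within $q$ of its bookmark.

In all remaining cases, $a$ is the first anchor of $P$ at step~3, and case~1 of Lemma~\ref{lem:round} shows that the jump succeeds. By case~2, each iteration of step~4 turns an occurrence of $P[1,a]$ into one of $P[1,z]$. The last jump lands inside the returned occurrence.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$ be a constant and let $\tau\ge\log n$. There is a self-index of $O(\chi)$ words that, after the scan of $P$, returns an occurrence of $P$ or reports that there is none in $O(m/\tau+\tau^\eps)$ worst-case time. It is always correct if $P$ occurs in $T$, and correct w.h.p.\ otherwise. The same holds for any fragment of $P$, with its length in place of $m$.
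\end{theorem}

\begin{proof}
Let $\beta\ge2$ be the smallest power of two with $\beta\ge\tau^{\eps/4}$. Use $L_t=\beta^t$ for $t\le k=\lceil8/\eps\rceil$, and set $\eta=\eps/4$. There are $O(1)$ levels, each of $O(b+\chi)=O(\chi)$ words by Lemma~\ref{lem:sb}. Note that $\lambda\log\log n$, $\log^\eta n$ and $\log\tau$ are all $O(\beta)$.

Suppose that $P$ occurs and has level $t$. By (A2), step~4 has $O(m/L_t)$ iterations. Each makes one next-anchor query, one test and at most one jump. The tested lengths add up to at most $m$, and so do the distances by which the cursor moves between jumps. By Lemma~\ref{lem:test}, the time outside the recursive call is
\[
O\bigl((m/L_t)(\beta^2+\log m)\bigr).
\]
If $t=k$, this is $O(m/\tau)$, because $L_k\ge\tau^2$. If $t<k$, then $m\le\lambda\beta L_t$ and $\log m=O(\log\tau)$, so it is $O(\lambda\beta^3)=O(\tau^\eps)$. All recursive calls have level below $k$, and there are at most $k$ of them. The total is $O(m/\tau+\tau^\eps)$.

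For an arbitrary $P$, run $\mathsf{find}(P)$ and reject if an operation fails or the time bound is exceeded. Then move a level-$t$ cursor from the returned bookmark to the returned position, and test all of $P$ by Lemma~\ref{lem:test}, within the same bound. Cursors only ever arise by walking from bookmarks, so this test refers to the true text even if earlier answers were wrong. A pattern that does not occur can pass it only through a fingerprint collision.

Finally, the query accesses $P$ only through single characters and fingerprints of fragments, so it applies equally to a fragment of $P$.
\end{proof}

Each word operation causes $O(1)$ I/Os. Taking $\tau=B+\log n$ and adding the scan, we obtain:

\begin{corollary}\label{cor:io}
For every $B$ there is a self-index of $O(\chi)$ words that locates one occurrence of $P$ with $O(m/B+(B+\log n)^\eps)$ I/Os. With $\tau=\log n$, the total time in the word RAM is $O(m/\log_\sigma n+\log^\eps n)$.
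\end{corollary}

If a text oracle happens to be available, one extraction of $m$ consecutive characters removes the probability of error.

\subsection{Locating all occurrences}

The $r$-index moves between occurrences with its function $\varphi$. We replace $\varphi$ by a spanning tree of the text positions. It is a thinned version of the equations that Shibata and Bannai~\cite{SB} write between co-lexicographically adjacent samples.

\begin{theorem}\label{thm:all}
There is a deterministic structure of $O(\chi)$ words that, given $m$ and one occurrence of $P$, lists all $occ$ occurrences in $O(occ\log\log n)$ time.
\end{theorem}

\begin{proof}
Sort the elements $x\in S$ by the co-lexicographic order of $T[1,x-1]$. For $\ell\ge0$, split this list into \emph{$\ell$-groups} between any two neighbors whose prefixes have no common suffix of length $\ell$. An element $x$ is a \emph{leader} if it is the first in its group with the character $T[x]$. Two consecutive leaders $x,x'$ of an $\ell$-group define a \emph{link} of weight $\ell$ between the positions $x-\ell$ and $x'-\ell$.

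A group with two leaders corresponds to a right-maximal string $\alpha$ of length $\ell$, that is, to an internal suffix tree node. Since $S$ is suffixient, every such node has a group, with exactly one leader for each child. Its links therefore join the subtrees of its children in a path. By induction, the links of the nodes in any subtree form a tree on the leaves of that subtree. Hence the occurrences of $P$ form one tree of the forest of links of weight at least $m$. It suffices to list these links at a given position $y$.

As $\ell$ decreases to $0$, groups merge fewer than $\chi$ times in total. Each element loses its leadership at most once and never regains it. Each merge or loss creates at most one new pair of consecutive leaders. So all links are described by $O(\chi)$ triples $(x,x',I)$, where $I$ is an interval of weights.

For each triple, in both orientations, store the interval $\{x-\ell:\ell\in I\}$ with key $x$ and shift $x'-x$. The links wanted at $y$ are the intervals that contain $y$ and have key at least $y+m$. Sweep $y$ from $1$ to $n$, keeping the intervals that contain it in a linked list sorted by decreasing key. This makes $O(\chi)$ updates, so all versions of the list fit in $O(\chi)$ words, with constant time per list step~\cite{DSST}. A predecessor search finds the version for $y$, and we read it until the keys fall below $y+m$. Traversing the tree takes $occ$ searches and $O(occ)$ list steps.
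\end{proof}

\subsection{Finding maximal exact matches}

A MEM is a fragment of $P$ that occurs in $T$ and is not contained in a longer such fragment. For simplicity, assume that every character of $P$ occurs in $T$.

\begin{theorem}\label{thm:mem}
For $\tau\ge\log n$, a self-index of $O(\chi)$ words finds, w.h.p., all $\mu$ MEMs of $P$ and an occurrence of each in $O(\Lambda/\tau+\mu\tau^\eps)$ time after the scan, where $\Lambda\ge m$ is their total length.
\end{theorem}

\begin{proof}
We follow the forward--backward scheme of Li~\cite{Li}. The first MEM starts at $1$. Given the start $s$ of a MEM, its end is the largest $e$ such that $P[s,e]$ occurs. If $e<m$, the next MEM starts at the smallest $s'$ such that $P[s',e+1]$ occurs. With exponential and binary search, a MEM of length $\ell$ costs $O(\log(2\ell))$ queries on fragments of length $O(\ell)$.

Answer them by Theorem~\ref{thm:main} with parameters $\tau^2$ and $\eps/4$. The cost of the MEM is $O((\ell/\tau^2+\tau^{\eps/2})\log(2\ell))$. If $\ell\le\tau^3$, this is $O(\ell/\tau+\tau^\eps)$. Otherwise it is $O(\ell/\tau)$, because $\log(2\ell)=O(\tau)$.
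\end{proof}

\subsection{Counting}

\begin{theorem}\label{thm:count}
For $\tau\ge\log n$, a self-index of $O(\bar r)$ words counts the occurrences of $P$ in $O(m/\tau+\tau^\eps+\log^3n)$ time after the scan, with the error guarantee of Theorem~\ref{thm:main}. Indexing the reversed text gives the same bound in $O(r)$ words.
\end{theorem}

\begin{proof}
Run the query of Theorem~\ref{thm:main}, which needs $O(\chi)=O(\bar r)$ words. We may then assume that $P$ occurs. We know its anchors at its level, and the labels between them.

Sort the anchors $a$ of $T$ by the co-lexicographic order of $T[1,a]$. Let $V$ list, in this order, the labels of the segments that follow them, with a dummy label for the anchor $n$. We claim that $V$ has $O(\bar r)$ runs.

There are $O(b)$ distinct windows of anchors, so $O(b)$ neighbors in this order have different windows. Let $a,a'$ be neighbors with equal windows and different labels. Any prefix between $T[1,a]$ and $T[1,a']$ would end with the same window and hence at an anchor, so the two are adjacent among all prefixes. Let $j$ be the length of the longest common prefix of $T[a+1,n]$ and $T[a'+1,n]$. Appending equal characters preserves adjacency. So $T[1,a+j]$ and $T[1,a'+j]$ are adjacent and are followed by different characters, which is one of the fewer than $\bar r$ run boundaries. There is no anchor in $[a+1,a+j]$, or the labels would be equal. So this boundary determines $a$, and the claim follows.

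\emph{Patterns with an anchor.} For each anchor $a$ of $P$ in turn, we compute the interval of the anchors of $T$ whose prefixes end with $P[1,a]$. By (A1), the anchors that end a segment with a given label form an interval, ordered as the anchors preceding them. We store these intervals in the records.

For the first anchor $a$ of $P$, every occurrence of $P[1,a]$ lies within the label of the segment that it ends. The desired interval is thus a union of stored intervals. We find it with a z-fast trie on the prefixes of $T$ that end at representatives. Each later anchor needs one step of the run-length FM-index~\cite{MN} on $V$. This is two rank queries, each a predecessor search among the runs of one label.

Let $a$ be the last anchor of $P$. If $a=m$, the count is the length of the interval. Otherwise it is the number of entries of $V$ in the interval that start with $P[a-W+1,m]$. The labels with this prefix form a lexicographic range, given by the label trie. Represent each run of $V$ by a point whose coordinates are its index and the rank of its label, weighted by its length. One range sum, corrected for the two runs at the ends of the interval, gives the count.

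\emph{Patterns without an anchor.} Here $P$ has a root $u$, a period $q$ and a phase $\pi$. Each occurrence lies in exactly one long core, that of the segment in which it ends. A core with root $u$, phase $\phi$ and length $\ell\ge m$ contains
\[
\Bigl\lfloor\frac{\phi+\ell}{q}\Bigr\rfloor-\Bigl\lfloor\frac{\pi+m}{q}\Bigr\rfloor+1
-\bigl[(\phi+\ell)\bmod q<(\pi+m)\bmod q\bigr]-[\pi<\phi]
\]
occurrences. We must sum this over the labels with root $u$ and $\ell\ge m$, weighted by their frequencies. Each term restricts $\ell$ and at most one other coordinate, so $O(1)$ range sums suffice.

All these structures take $O(\bar r)$ words per level, and there are $O(1)$ levels.
\end{proof}

\section{A Cache-Oblivious Index for Macro Schemes}

The suffixient property tells the search where to jump. Without it we can still try every anchor, provided that the levels are dense enough.

\begin{theorem}\label{thm:obl}
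For every constant $\eps>0$ there is a self-index of $O(b\log\log n)$ words that, after the scan of $P$, returns an occurrence of $P$ or reports that there is none in $O((m\log n)^\eps)$ time. The error guarantee is that of Theorem~\ref{thm:main}. The query takes $O(m/B+(m\log n)^\eps)$ I/Os for every $B$.
\end{theorem}

\begin{proof}
Let $\eta=\eps/3$, and let $L_{t+1}$ be the smallest power of two above $L_t^{1+\eta}$. Build all levels with $\lambda L_t<n$. There are $O(\log\log n)$ of them. Let $X$ be the set of the last positions of the phrases of the macro scheme, and let $R$ be the rounding of $X$. Each level then takes $O(b)$ words.

Suppose that $P$ occurs. An occurrence that avoids $X$ lies inside a copied phrase and can be shifted to its source. By acyclicity, some occurrence contains a position $x\in X$, as in~\cite{KP}. If $P$ has an anchor, let $a$ be its last anchor strictly before the position aligned with $x$, or its first anchor if there is no such one. As in the proof of Lemma~\ref{lem:round}, the text position aligned with $a$ belongs to $R$. It fits $(a,m)$.

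We therefore keep steps~1 and~2 of $\mathsf{find}$ and replace the rest. For every anchor $a$ of $P$, call $\jump(a,m)$ and test the result against all of $P$. Return a result that passes. Patterns that do not occur are handled as in Theorem~\ref{thm:main}.

A pattern of level $t$ has $m\le\lambda L_{t+1}$, so $m/L_t\le2\lambda m^\eta$. Also, $L_s/L_{s-1}\le2m^\eta$ for all $s\le t$, and $2^t=\log^{O(1)}(2m)$. There are thus $O(\lambda m^\eta)$ jumps and tests. By Lemma~\ref{lem:test}, each costs $O(\log m+\log^\eta n+2^t\lambda m^\eta\log\log n)$. Summing over the $t+1$ nested calls gives $O((m\log n)^{3\eta})$.
\end{proof}

\section{Future Work}

\paragraph{Random access}
Our cursors reach a position at distance $\ell$ from a bookmark in time proportional to $\ell/L_t$. This is enough for pattern matching, but not for arbitrary positions. Fast random access in $O(\chi)$ words remains open.

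\paragraph{Remaining overheads}
We do not know whether the term $B^\eps$ in Corollary~\ref{cor:io} is necessary in $O(\chi)$ words, or whether the same I/O bound is possible with no error and no oracle. It would also be useful to obtain Theorem~\ref{thm:count} in $O(\chi)$ words, and to replace $\Lambda$ by $m$ in Theorem~\ref{thm:mem}.

\paragraph{Construction and practice}
We have not analyzed construction time or run experiments. A natural first implementation would use a single level of anchors taken from a prefix-free parse.

\begin{thebibliography}{99}\small
\bibitem{GNP} T.~Gagie, G.~Navarro, N.~Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. \emph{J. ACM}, 2020.
\bibitem{NT} T.~Nishimoto, Y.~Tabei. Optimal-time queries on BWT-runs compressed indexes. \emph{ICALP}, 2021.
\bibitem{SuA} D.~Cenzato, L.~Depuydt, T.~Gagie, S.-H.~Kim, G.~Manzini, F.~Olivares, N.~Prezza. Suffixient arrays: a new efficient suffix array compression technique. arXiv:2407.18753.
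\bibitem{STPD} R.~Becker et al. Compressing suffix trees by path decompositions. Preprint, 2025.
\bibitem{SB} H.~Shibata, H.~Bannai. String representation based on substring equation systems. arXiv:2604.04377.
\bibitem{DK} A.~Duyster, T.~Kociumaka. Random access in grammar-compressed strings: optimal trade-offs in almost all parameter regimes. arXiv:2602.10864.
\bibitem{CEKNP} A.~R.~Christiansen, M.~B.~Ettienne, T.~Kociumaka, G.~Navarro, N.~Prezza. Optimal-time dictionary-compressed indexes. \emph{ACM Trans. Algorithms}, 2021.
\bibitem{GV} R.~Grossi, J.~S.~Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.}, 2005.
\bibitem{PFPFM} A.~Hong, M.~Oliva, D.~K\"oppl, H.~Bannai, C.~Boucher, T.~Gagie. Acceleration of FM-index queries through prefix-free parsing. \emph{WABI}, 2023.
\bibitem{Deng} J.-J.~Deng, W.-K.~Hon, D.~K\"oppl, K.~Sadakane. FM-indexing grammars induced by suffix sorting for long patterns. \emph{DCC}, 2022.
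\bibitem{KK} D.~Kempa, T.~Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. \emph{STOC}, 2019.
\bibitem{CV} R.~Cole, U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 1986.
\bibitem{MSU} K.~Mehlhorn, R.~Sundar, C.~Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. \emph{Algorithmica}, 1997.
\bibitem{BGP} O.~Birenzwige, S.~Golan, E.~Porat. Locally consistent parsing for text indexing in small space. \emph{SODA}, 2020.
\bibitem{KU} J.~K\"arkk\"ainen, E.~Ukkonen. Lempel--Ziv parsing and sublinear-size index structures for string matching. \emph{WSP}, 1996.
\bibitem{SS} J.~A.~Storer, T.~G.~Szymanski. Data compression via textual substitution. \emph{J. ACM}, 1982.
\bibitem{KR} R.~M.~Karp, M.~O.~Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 1987.
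\bibitem{Wil} D.~E.~Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inf. Process. Lett.}, 1983.
\bibitem{BBPV} D.~Belazzougui, P.~Boldi, R.~Pagh, S.~Vigna. Fast prefix search in little space, with applications. \emph{ESA}, 2010.
\bibitem{BBV} D.~Belazzougui, P.~Boldi, S.~Vigna. Dynamic z-fast tries. \emph{SPIRE}, 2010.
\bibitem{CLP} T.~M.~Chan, K.~G.~Larsen, M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. \emph{SoCG}, 2011.
\bibitem{Cha} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 1988.
\bibitem{DSST} J.~R.~Driscoll, N.~Sarnak, D.~D.~Sleator, R.~E.~Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 1989.
\bibitem{Li} H.~Li. Exploring single-sample SNP and INDEL calling with whole-genome de novo assembly. \emph{Bioinformatics}, 2012.
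\bibitem{MN} V.~M\"akinen, G.~Navarro. Succinct suffix arrays based on run-length encoding. \emph{Nordic J. Comput.}, 2005.
\bibitem{KP} D.~Kempa, N.~Prezza. At the roots of dictionary compression: string attractors. \emph{STOC}, 2018.
\end{thebibliography}

\end{document}
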